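# A short proof of the correlation formula for the two-parameter Poisson–Dirichlet point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handa's formula for the correlation functions of the two-parameter Poisson–Dirichlet point process is derived directly from the stick-breaking definition. After weighting by the length of the remaining stick, two consecutive pieces can be interchanged. This makes the sum over all pieces telescope, and the formula follows by induction. The argument uses no subordinators, random partitions or size-biased permutations. The invariance under size-biased permutation, which the original proof assumes, comes out as a by-product.

## 1. Introduction

The subject of this note is the following random division of the unit interval. Fix $0\le\alpha<1$ and $\theta>-\alpha$, and take independent random variables $Y_i\sim\mathrm{Beta}(1-\alpha,\theta+i\alpha)$, $i\ge1$. Put

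$$
R_0=1,\qquad R_i=\prod_{j=1}^i(1-Y_j),\qquad W_i=R_{i-1}Y_i=R_{i-1}-R_i. \tag{1.1}
$$

The law of $W=(W_i)$ is called $\mathrm{GEM}(\alpha,\theta)$. The law of its decreasing rearrangement $(V_i)$ is the distribution $\mathrm{PD}(\alpha,\theta)$ of Pitman and Yor [12]. Handa [4, Theorem 2.1] determined all correlation functions of the point process $\sum\delta_{V_i}=\sum\delta_{W_i}$, extending Watterson's result [13] for $\alpha=0$. His study of $\mathrm{PD}(\alpha,\theta)$ is built on this formula.

The proof in [4] quotes the theorem that $\mathrm{GEM}(\alpha,\theta)$ is invariant under size-biased permutation [6, 9, 11], and the difficulty lies in that theorem. Perman, Pitman and Yor [9] obtain it from Palm calculus for Poisson processes and the jumps of subordinators. Another route, due to Pitman [10, 11] and reviewed in [3, Sections 2–3], constructs a random partition of the integers from $W$, verifies that it is exchangeable and appeals to Kingman's representation theory.

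One can also recover correlation functions from the sampling formula by a moment problem; see Olshanski [8] for $\alpha=0$. Miller [7] and Lawless and Arbel [5] give elementary derivations of the sampling formula from (1.1). The two-parameter derivation evaluates nested infinite sums and then a sum over permutations.

Our purpose is to prove Handa's theorem without these intermediate results. The proof consists of a two-variable density computation, a telescoping sum and an induction on the order of the correlation function. It treats all admissible $(\alpha,\theta)$ at once.

Several ingredients have precedents. Lemma 2.2 is the version, for one adjacent transposition, of the symmetry in Pitman's criterion for size-biased invariance [10, 11]. A related transposition identity for size-biased orders appears in Gnedin [2]. Donnelly [1] studied the connection between size-biased invariance and moving a chosen term to the front. The statement of Proposition 2.3 is known in substance; compare [9] and [12, Proposition 34]. The contribution here is the telescoping argument that leads directly from the symmetry to that proposition, which we have not seen elsewhere.

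Section 2 contains the theorem and its complete proof. Section 3, which is not needed for that proof, recovers the invariance theorem and the Laplace transform formula of [4].

## 2. The correlation functions

A function $q_n$ is the *$n$th correlation function* of the $\mathrm{PD}(\alpha,\theta)$ process if, for every measurable $f:\mathbf R^n\to[0,\infty]$,

$$
E\Bigg[\sum_{i_1,\dots,i_n\ \mathrm{distinct}}f(W_{i_1},\dots,W_{i_n})\Bigg]=\int_{\mathbf R^n}f(\mathbf v)\,q_n(\mathbf v)\,d\mathbf v. \tag{2.1}
$$

The sum does not depend on the order of the points, so we have written it with $W$ in place of $(V_i)$. The $W_i$ are almost surely positive and distinct, because $W_i=R_{i-1}Y_i$ and $Y_i$ has a density and is independent of its predecessors. Also,

$$
E[R_N]=\prod_{i=1}^N\Big(1-\frac{1-\alpha}{\theta+1+(i-1)\alpha}\Big)\longrightarrow0\qquad(N\to\infty), \tag{2.2}
$$

since the fractions have a divergent sum. In particular, $\sum W_i=1$ almost surely.

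Write $|\mathbf v|=v_1+\dots+v_n$ and $\Delta_n=\{\mathbf v\in(0,1)^n:|\mathbf v|<1\}$, and set

$$
c_{n,\alpha,\theta}=\prod_{i=1}^n\frac{\Gamma(\theta+1+(i-1)\alpha)}{\Gamma(1-\alpha)\,\Gamma(\theta+i\alpha)}.
$$

**Theorem 2.1 (Handa [4]).** *For all $0\le\alpha<1$, $\theta>-\alpha$ and $n\ge1$, the $\mathrm{PD}(\alpha,\theta)$ process has the $n$th correlation function*

$$
q_{n,\alpha,\theta}(\mathbf v)=c_{n,\alpha,\theta}\,(v_1\cdots v_n)^{-\alpha-1}\,(1-|\mathbf v|)^{\theta+n\alpha-1}\,\mathbf 1_{\Delta_n}(\mathbf v). \tag{2.3}
$$

We use two rearrangements of a sequence $w\in(0,1)^{\mathbf N}$. The map $\tau_i$ interchanges $w_i$ and $w_{i+1}$, and $T_i$ moves $w_i$ to the front:

$$
T_iw=(w_i,w_1,\dots,w_{i-1},w_{i+1},\dots).
$$

Thus $T_1$ is the identity and $T_{i+1}=T_i\circ\tau_i$.

**Lemma 2.2.** *For every $i\ge1$ and every measurable $G\ge0$ on $(0,1)^{\mathbf N}$,*

$$
E[R_i\,G(W)]=E[R_i\,G(\tau_iW)].
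$$

**Proof.** Put $X=Y_i$, $Z=(1-Y_i)Y_{i+1}$ and $a=\theta+i\alpha$. Up to a constant factor, the density of $(X,Z)$ on $\Delta_2$ is

$$
x^{-\alpha}(1-x)^{a-1}\Big(\frac z{1-x}\Big)^{-\alpha}\Big(\frac{1-x-z}{1-x}\Big)^{a+\alpha-1}\frac1{1-x}
=\frac{(xz)^{-\alpha}(1-x-z)^{a+\alpha-1}}{1-x}.
$$

The numerator on the right is symmetric in $x$ and $z$. Hence, for measurable $h\ge0$,

$$
E[(1-X)\,h(X,Z)]=E[(1-X)\,h(Z,X)]. \tag{2.4}
$$

Condition on all $Y_j$ with $j\notin\{i,i+1\}$, which are independent of $(X,Z)$. Then $R_{i-1}$ and $W_1,\dots,W_{i-1}$ are constants,

$$
R_i=R_{i-1}(1-X),\qquad (W_i,W_{i+1})=R_{i-1}\,(X,Z),
$$

and each $W_j$ with $j>i+1$ is a constant multiple of $1-X-Z$. Interchanging $X$ and $Z$ therefore turns $W$ into $\tau_iW$, and (2.4) gives the assertion. $\square$

**Proposition 2.3.** *For every measurable $F:(0,1)^{\mathbf N}\to[0,\infty]$,*

$$
E\Bigg[\sum_{i=1}^\infty W_i\,F(T_iW)\Bigg]=E[F(W)]. \tag{2.5}
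$$

**Proof.** By monotone convergence we may assume that $F$ is bounded. Put $b_i=E[R_{i-1}F(T_iW)]$. Lemma 2.2 with $G=F\circ T_i$ gives

$$
E[R_iF(T_iW)]=E[R_iF(T_{i+1}W)]=b_{i+1}.
$$

Since $W_i=R_{i-1}-R_i$, it follows that

$$
E[W_iF(T_iW)]=b_i-b_{i+1}.
$$

Now sum over $i$. We have $b_1=E[F(W)]$, and $b_i\to0$ by (2.2). $\square$

**Proof of Theorem 2.1.** We use induction on $n$, for all $\theta>-\alpha$ simultaneously. Given $f\ge0$, let

$$
F(w)=\frac1{w_1}\sum_{j_2,\dots,j_n\ge2\ \mathrm{distinct}}f(w_1,w_{j_2},\dots,w_{j_n}),
$$

which means $f(w_1)/w_1$ when $n=1$. Then $W_iF(T_iW)$ is the part of the sum in (2.1) with $i_1=i$. By (2.5), the left-hand side of (2.1) equals $E[F(W)]$.

The variable $W_1=Y_1$ has density $y\,q_{1,\alpha,\theta}(y)$, which settles the case $n=1$. Let $n\ge2$. By (1.1), $W=(Y_1,(1-Y_1)W')$, where $W'$ is independent of $Y_1$ and has law $\mathrm{GEM}(\alpha,\theta+\alpha)$. The induction hypothesis, applied to $W'$, yields

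$$
E[F(W)]=\int_0^1\!\int_{\Delta_{n-1}}f(y,(1-y)\mathbf u)\,q_{1,\alpha,\theta}(y)\,q_{n-1,\alpha,\theta+\alpha}(\mathbf u)\,d\mathbf u\,dy.
$$

From (2.3) and $c_{n,\alpha,\theta}=c_{1,\alpha,\theta}\,c_{n-1,\alpha,\theta+\alpha}$ we read off

$$
q_{1,\alpha,\theta}(y)\,q_{n-1,\alpha,\theta+\alpha}(\mathbf u)=(1-y)^{n-1}\,q_{n,\alpha,\theta}(y,(1-y)\mathbf u).
$$

The substitution $\mathbf v=(y,(1-y)\mathbf u)$ has Jacobian $(1-y)^{n-1}$. Hence $E[F(W)]=\int f\,q_{n,\alpha,\theta}\,d\mathbf v$, as required. $\square$

## 3. Size-biased permutations and Laplace transforms

We first obtain the result that [4] takes as its starting point. The size-biased permutation of $W$ lists its terms by sampling without replacement, each remaining term being chosen with probability proportional to its size.

**Corollary 3.1 ([6, 9, 11]).** *The size-biased permutation of $W$ has the same law as $W$.*

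**Proof.** Let $W^{(n)}$ list the first $n$ chosen terms in order of choice, followed by the other terms in their original order. To pass from $W^{(n)}$ to $W^{(n+1)}$, we keep the first $n$ terms and move a size-biased choice from the tail to the front of that tail.

Suppose that $W^{(n)}$ has the law of $W$, as it does for $n=0$. By (1.1), given its first $n$ terms, its tail normalized to have sum one has law $\mathrm{GEM}(\alpha,\theta+n\alpha)$. Proposition 2.3 says that the move preserves this law. Hence every $W^{(n)}$ has the law of $W$. Its first $n$ terms are those of the size-biased permutation, so all finite-dimensional distributions agree. $\square$

For completeness we also derive the other basic tool of [4], its Theorem 3.2, which refines [12, Corollaries 49 and 50]. The passage from Theorem 2.1 to this result is essentially Handa's calculation.

Let $g:(0,\infty)\to\mathbf C$ be measurable and put $\phi=g-1$. Define

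$$
u(\lambda)=\lambda^{-\alpha}\int_0^\infty e^{-\lambda z}z^{-\alpha-1}\phi(z)\,dz,
$$

and define $\bar u(\lambda)$ in the same way with $|\phi|$ in place of $\phi$. Assume that $\lambda_\alpha(g):=\inf\{\lambda>0:\bar u(\lambda)<\infty\}$ is finite. Then $\bar u(\lambda)\to0$ as $\lambda\to\infty$, by dominated convergence. With $C_\alpha=\alpha/\Gamma(1-\alpha)$, let

$$
\lambda_\alpha^*(g)=\inf\{\lambda'>\lambda_\alpha(g):C_\alpha u(\lambda)\notin[1,\infty)\text{ for all }\lambda\ge\lambda'\}.
$$

Using principal branches, set

$$
\Phi(u)=\begin{cases}
\theta^{-1}(e^{\theta u}-1),&\alpha=0,\\
\theta^{-1}\{(1-C_\alpha u)^{-\theta/\alpha}-1\},&\alpha>0,\ \theta\ne0,\\
-\alpha^{-1}\log(1-C_\alpha u),&\alpha>0,\ \theta=0.
\end{cases}
$$

**Corollary 3.2 (Handa [4]).** *For almost every $s>0$, we have $E[\prod_i(1+|\phi(sV_i)|)]<\infty$. If $\lambda>\lambda_\alpha(g)$ and $C_\alpha\bar u(\lambda)<1$, then*

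$$
\frac{\lambda^\theta}{\Gamma(\theta+1)}\int_0^\infty s^{\theta-1}e^{-\lambda s}\Bigg(E\Bigg[\prod_{i=1}^\infty g(sV_i)\Bigg]-1\Bigg)ds=\Phi(u(\lambda)), \tag{3.1}
$$

*and the integral converges absolutely. The identity extends to all $\lambda>\lambda_\alpha^*(g)$ in the sense of analytic continuation.*

**Proof.** The substitution $z_k=sv_k$, $t=s(1-|\mathbf v|)$ has $ds\,d\mathbf v=s^{-n}\,d\mathbf z\,dt$ and $s=t+|\mathbf z|$. Together with Theorem 2.1, it gives

$$
\begin{aligned}
&\lambda^\theta\int_0^\infty s^{\theta-1}e^{-\lambda s}\,E\Bigg[\sum_{i_1,\dots,i_n\ \mathrm{distinct}}\ \prod_{k=1}^n|\phi(sV_{i_k})|\Bigg]ds\\
&\qquad=\lambda^\theta c_{n,\alpha,\theta}\int_0^\infty t^{\theta+n\alpha-1}e^{-\lambda t}\,dt\,\Big(\int_0^\infty e^{-\lambda z}z^{-\alpha-1}|\phi(z)|\,dz\Big)^n\\
&\qquad=\Gamma(\theta+1)\prod_{i=1}^{n-1}(\theta+i\alpha)\,\Big(\frac{\bar u(\lambda)}{\Gamma(1-\alpha)}\Big)^n.
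\end{aligned}
$$

Divide by $n!\,\Gamma(\theta+1)$ and sum over $n\ge1$. On the left, the sums over distinct indices combine into $\prod_i(1+|\phi(sV_i)|)-1$. On the right we obtain the Taylor series of $\Phi$ at zero, evaluated at $\bar u(\lambda)$. This series converges when $C_\alpha\bar u(\lambda)<1$, which holds for all large $\lambda$.

The finiteness assertion follows. Fubini's theorem now justifies the same calculation with $\phi$ in place of $|\phi|$, and this proves (3.1). Finally, $\Phi(u(\lambda))$ is analytic in a neighborhood of the interval $(\lambda_\alpha^*(g),\infty)$, so it supplies the stated continuation. $\square$

## References

[1] Donnelly, P. (1991). The heaps process, libraries, and size-biased permutations. *J. Appl. Probab.* **28** 321–335.

[2] Gnedin, A. (2023). Infinite size-biased orders. arXiv:2309.15799.

[3] Gnedin, A., Haulk, C. and Pitman, J. (2009). Characterizations of exchangeable partitions and random discrete distributions by deletion properties. arXiv:0909.3642.

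[4] Handa, K. (2009). The two-parameter Poisson–Dirichlet point process. *Bernoulli* **15** 1082–1116.

[5] Lawless, C. and Arbel, J. (2018). A simple proof of Pitman–Yor's Chinese restaurant process from its stick-breaking representation. arXiv:1810.06227.

[6] McCloskey, J.W. (1965). A model for the distribution of individuals by species in an environment. Ph.D. thesis, Michigan State University.

[7] Miller, J.W. (2018). An elementary derivation of the Chinese restaurant process from Sethuraman's stick-breaking process. arXiv:1801.00513.

[8] Olshanski, G. (1998). Point processes and the infinite symmetric group. Part I: The general formalism and the density function. arXiv:math/9804086.

[9] Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* **92** 21–39.

[10] Pitman, J. (1995). Exchangeable and partially exchangeable random partitions. *Probab. Theory Related Fields* **102** 145–158.

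[11] Pitman, J. (1996). Random discrete distributions invariant under size-biased permutation. *Adv. in Appl. Probab.* **28** 525–539.

[12] Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

[13] Watterson, G.A. (1976). The stationary distribution of the infinitely-many neutral alleles diffusion model. *J. Appl. Probab.* **13** 639–651; correction, **14** (1977) 897.
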